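\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\laa}{\mathfrak{a}}
\newcommand{\lab}{\mathfrak{b}}
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\lah}{\mathfrak{h}}
\newcommand{\lak}{\mathfrak{k}}
\newcommand{\lam}{\mathfrak{m}}
\newcommand{\lat}{\mathfrak{t}}
\newcommand{\lau}{\mathfrak{u}}
\newcommand{\laz}{\mathfrak{z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ssslash}{{/\!\!/\!\!/}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Non-emptiness of regular hyperk\"ahler slices]{An elementary proof of the non-emptiness criterion for regular hyperk\"ahler slices}
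\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a reductive subgroup of a complex semisimple group $G$. Crooks and van Pruijssen proved that the regular hyperk\"ahler slice in $T^*(G/H)$ is non-empty exactly when $(G,H)$ is $\laa$-regular, and they gave four further forms of this condition. We prove all of these equivalences by short, direct arguments. A trigonometric solution of Nahm's equations takes the place of K\"ahler potentials and Bielawski's slice theorem. A positivity computation in the compact real form and an $\mathfrak{sl}_2$-argument take the place of the local structure theorem and Knop's theory of the moment map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
A hyperk\"ahler quotient is built from the common zeros of three moment maps, and such zeros need not exist. Bielawski's \textit{hyperk\"ahler slices} \cite{Bielawski,BielawskiSlices} are a natural family in which to study this issue. Let $K$ be a compact, connected, semisimple Lie group with complexification $G$, and let $S$ be a Slodowy slice in $\lag=\mathrm{Lie}(G)$. Nahm's equations give $G\times S$ a hyperk\"ahler structure with a tri-Hamiltonian $K$-action. The slice in another tri-Hamiltonian $K$-manifold $M$ is the hyperk\"ahler quotient $(M\times(G\times S))\ssslash K$.

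Crooks and van Pruijssen \cite{CvP} determined when this quotient is non-empty for $S$ regular and $M=T^*(G/H)$, with $H$ reductive. Their proof has two halves. In the first, they descend a K\"ahler potential from $T^*G$ to $T^*(G/H)$ and apply Bielawski's theorem \cite[Theorem 1]{Bielawski}, which identifies the slice with a complex-symplectic quotient. In the second, they use Knop's work \cite{KnopWeyl,KnopAsymptotic}: the description of the moment map image, the identification of the generic stabilizer through the local structure theorem, and the formulas for rank and complexity.

The closest later work that we know is due to Benoist and Kobayashi \cite{BK}. For any subalgebra $\lah\subseteq\lag$, they show that $\lah^\perp$ contains a regular element if and only if some maximal unipotent subalgebra meets $\lah$ trivially. The forward implication is obtained by degenerating $\lah$ and inducting through parabolic subalgebras. For reductive $\lah$, they also give a short proof that this happens exactly when the generic stabilizer has abelian Lie algebra. Hyperk\"ahler slices and Cartan spaces are not part of their theorem.

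\subsection{Description of results}\label{ss:results}
Fix a closed subgroup $L\subseteq K$, and let $H\subseteq G$ be its complexification. Write $\lah^\perp$ for the orthogonal complement of $\lah=\mathrm{Lie}(H)$ under the Killing form, and let $S$ be a regular Slodowy slice from now on. Choose a Borel subgroup $B=TU$ of $G$, with maximal torus $T$ and unipotent radical $U$, and denote the Lie algebras by $\lab,\lat,\lau$.

The weights of the $B$-semi-invariant rational functions on $G/H$ form a lattice $\Lambda\subseteq\lat^*$. The \textit{Cartan space} $\laa\subseteq\lat$ corresponds to the complex span of $\Lambda$ under the Killing form, and $(G,H)$ is \textit{$\laa$-regular} if $\laa$ contains a regular element of $\lag$. The \textit{rank} $\rk_G(G/H)$ is $\dim\laa$, and the \textit{complexity} $c_G(G/H)$ is the least codimension of a $B$-orbit in $G/H$. Finally, $H_*$ denotes a generic stabilizer for the $H$-module $\lah^\perp$. Thus all points in some non-empty Zariski-open subset of $\lah^\perp$ have stabilizer conjugate to $H_*$; such a subgroup exists by \cite{Richardson}.

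\begin{theorem}\label{thm:main}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] the hyperk\"ahler slice $\big(T^*(G/H)\times(G\times S)\big)\ssslash K$ is non-empty;
\item[(ii)] $(G,H)$ is $\laa$-regular;
\item[(iii)] $\lah^\perp$ contains a regular element of $\lag$;
\item[(iv)] $Z_G(\laa)=T$;
\item[(v)] the identity component of $H_*$ is abelian;
\item[(vi)] $c_G(G/H)+\rk_G(G/H)+\dim H=\dim B$;
\item[(vii)] $\lau\cap\Ad_g\lah=\{0\}$ for some $g\in G$.
\end{itemize}
\end{theorem}

The equivalence of (i)--(vi) is the main theorem of \cite{CvP} (see \S1.2 there), and (vii) is the condition of Benoist and Kobayashi. Our contribution is the proof, which rests on two observations.

The first gives (iii)$\Rightarrow$(i). Since $\lah^\perp$ is a cone, a regular element of it can be rescaled so that its conjugate in $S$ lies close to the nilpotent point of $S$. Over that one point, the real moment map equation on $G\times S$ has an explicit solution. The implicit function theorem and convexity then produce a point of the slice, with no estimates for Nahm's equations.

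The second gives (iii)$\Rightarrow$(vii). A regular element $x\in\lah^\perp$ may be taken to be Hermitian. The quantity $\langle x,[y,y^*]\rangle$ then vanishes for $y\in\lah$, while it is positive for non-zero $y$ in the nilradical determined by $x$. Two more short arguments close the cycle (iii)$\Rightarrow$(vii)$\Rightarrow$(ii)$\Rightarrow$(iii), and (vi) turns out to be a restatement of (vii).

Several ingredients are borrowed. Lemma \ref{lem:KN} is a standard use of the Kempf--Ness function \cite{KempfNess,GRS}, and minimization along $G$-orbits also underlies \cite{Bielawski}. The solution in Lemma \ref{lem:top} is a degenerate case of the Euler top solutions familiar from monopole theory (see e.g. \cite{Dancer}). The positivity above is that of the invariant K\"ahler forms on a flag manifold. Lemma \ref{lem:count} is well known (cf. \cite{Timashev}), and the use of logarithmic differentials in Proposition \ref{prop:cycle} comes from \cite{KnopAsymptotic}. Proposition \ref{prop:stab} follows \cite[\S2.5]{BK}.

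We include proofs of all of these. Beyond textbook Lie theory, we quote only Kostant's section, Rosenlicht's theorem, and the constructions of the objects named in Theorem \ref{thm:main}. The classification tables that \cite{CvP} obtains as an application are not rederived here.

\subsection{Organization}
Section \ref{sec:prelim} fixes notation and proves a convexity lemma. Section \ref{sec:hk} recalls the two hyperk\"ahler manifolds and exhibits explicit points on them. Section \ref{sec:slice} proves (i)$\Leftrightarrow$(iii). Section \ref{sec:spherical}, which uses no hyperk\"ahler geometry, proves the equivalence of (ii)--(vii).

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular elements}\label{ss:regular}
We identify $\lag^*$ with $\lag$ through the Killing form $\langle\cdot,\cdot\rangle$, and write $\lak=\mathrm{Lie}(K)$. An element $x\in\lag$ is \textit{regular} if its centralizer $\laz_\lag(x)$ has dimension $\dim\lat$. The regular elements form a Zariski-open set that is stable under non-zero scalars.

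Set $\lam:=\lak\cap\lah^\perp$. As $\lah$ is the complexification of $\mathrm{Lie}(L)$, we have $\lah^\perp=\lam\oplus i\lam$. Hence $\lam$ is Zariski-dense in $\lah^\perp$, and
\begin{equation}\label{eq:real}
\lah^\perp\text{ contains a regular element}\iff\lam\text{ contains a regular element}.
\end{equation}

The slice $S$ is $\xi+\laz_\lag(\eta)$ for an $\mathfrak{sl}_2$-triple $(\xi,h,\eta)$ with $\xi$ regular. By Kostant \cite{Kostant}, $S$ consists of regular elements, meets each regular orbit exactly once, and maps isomorphically onto $\mathrm{Spec}\,\bbC[\lag]^G$. There is therefore a $G$-invariant morphism
\[
\sigma:\lag\to S
\]
that restricts to the identity on $S$. Each regular $x$ is conjugate to $\sigma(x)$, and $\sigma(x)=\sigma(0)=\xi$ for each nilpotent $x$.

\subsection{Polystable points}
Let $Y$ be a K\"ahler manifold with a holomorphic $G$-action. Assume that $K$ preserves the K\"ahler structure and has an equivariant moment map $\mu:Y\to\lak^*$. We call $Y$ a \textit{Hamiltonian K\"ahler $G$-manifold}. For $a\in\lak$, let $\mu^a$ be the $a$-component of $\mu$ and let $\tilde a$ be the fundamental vector field. Equivariance and the moment map equation say that
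\begin{equation}\label{eq:moment}
\frac{d}{dt}\Big|_{t=0}\mu^c(e^{ta}y)=-\mu^{[a,c]}(y),\qquad
\frac{d}{dt}\Big|_{t=0}\mu^c(e^{ita}y)=(\tilde a,\tilde c)_y
\end{equation}
for $a,c\in\lak$, where $(\cdot,\cdot)$ is the Riemannian metric.

\begin{definition}
A point $y\in Y$ is \textit{polystable} if $\mu$ vanishes somewhere on $G\cdot y$.
\end{definition}

\begin{lemma}\label{lem:KN}
Let $Y$ and $Z$ be Hamiltonian K\"ahler $G$-manifolds, with $K$ acting freely on $Z$.
\begin{itemize}
\item[(a)] The polystable points of $Z$ form an open set in the classical topology.
\item[(b)] If $y\in Y$ and $z\in Z$ are polystable, then $\mu_Y(gy)+\mu_Z(gz)=0$ for some $g\in G$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\mu_Z(z)=0$. By \eqref{eq:moment} and freeness, the map $a\mapsto\mu_Z(e^{ia}z)$ has invertible derivative at $0$. The implicit function theorem shows that all points near $z$ are polystable. Polystability is $G$-invariant, so (a) follows.

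For (b), let $X_\zeta$ be the right-invariant vector field on $G$ with value $\zeta\in\lag$ at the identity. Define a real one-form $\theta$ on $G$ by $\theta_g(X_{a+ic})=\mu_Y^c(gy)$ for $a,c\in\lak$. We have
\[
d\theta(X_\zeta,X_{\zeta'})=X_\zeta\theta(X_{\zeta'})-X_{\zeta'}\theta(X_\zeta)+\theta(X_{[\zeta,\zeta']}).
\]
This vanishes trivially for $(\zeta,\zeta')=(a,c)$. It vanishes for $(a,ic)$ and $(ia,ic)$ by the first and second identities in \eqref{eq:moment}, respectively. Since $\pi_1(G)$ is finite, $\theta=d\psi_y$ for a function $\psi_y$ on $G$, the \textit{Kempf--Ness function}. It is left $K$-invariant and satisfies
\[
\frac{d}{dt}\psi_y(e^{ita}g)=\mu_Y^a(e^{ita}gy),\qquad
\frac{d^2}{dt^2}\psi_y(e^{ita}g)=(\tilde a,\tilde a)_{e^{ita}gy}\geq0.
\]
Define $\psi_z$ in the same way, and choose $g_0,g_1\in G$ with $\mu_Y(g_0y)=0$ and $\mu_Z(g_1z)=0$.

Each function $t\mapsto\psi_y(e^{ita}g_0)$ is convex and critical at $0$. Since $G=K\exp(i\lak)g_0$, it follows that $\psi_y$ is bounded below. The functions $t\mapsto\psi_z(e^{ita}g_1)$ are also critical at $0$, and freeness makes them strictly convex for $a\neq0$. As $a$ ranges over the unit sphere in $\lak$, their derivatives at $t=1$ are therefore bounded below by some $\delta>0$. Hence
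\[
\psi_z(e^{ita}g_1)\geq\psi_z(g_1)+\delta(t-1)\qquad\text{for }|a|=1,\ t\geq0,
\]
and $\psi_z$ has compact sublevel sets. So $\psi_y+\psi_z$ attains a minimum at some $g\in G$. The vanishing of its differential at $g$ is the desired equation.
\end{proof}

\section{The hyperk\"ahler geometry of $T^*(G/H)$ and $G\times S$}\label{sec:hk}

\subsection{The two moduli spaces}\label{ss:moduli}
Set $M:=T^*(G/H)=G\times_H\lah^\perp$ and $N:=G\times S$. Their hyperk\"ahler structures are defined by \textit{Nahm's equations} for $\lak$-valued functions $T_0,\dots,T_3$ on an interval:
\[
\dot T_1+[T_0,T_1]+[T_2,T_3]=0,\qquad\text{and cyclically in }1,2,3.
\]
We now recall these definitions. In both cases $(\mu_1,\mu_2,\mu_3)$ is the hyperk\"ahler moment map for $K$, and $\mu_\bbC:=\mu_2+i\mu_3$. The first K\"ahler structure and $\mu_1$ make each space a Hamiltonian K\"ahler $G$-manifold, and $\mu_\bbC$ is $G$-equivariant.

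The solutions on $[0,1]$, modulo gauge transformations that are trivial at both ends, form $T^*G$ \cite{Kronheimer}. The group $K\times K$ acts through gauge transformations at the ends, with moment maps $T_j(0)$ and $-T_j(1)$. The space $M$ is the hyperk\"ahler quotient of $T^*G$ by $\{e\}\times L$ (see \cite{DancerSwann} and \cite[\S1.2]{Mayrand}). Its points are thus represented by the solutions with $T_1(1),T_2(1),T_3(1)\in\lam$, and
\begin{equation}\label{eq:M}
\mu^M_j=T_j(0),\qquad \mu_\bbC^M([g,x])=\Ad_gx\quad\text{for }[g,x]\in G\times_H\lah^\perp.
\end{equation}

The $\mathfrak{sl}_2$-triple defining $S$ corresponds to elements $R_1,R_2,R_3\in\lak$ with $[R_2,R_3]=R_1$, and cyclically. The points of $N$ are represented by the solutions on $(0,1]$ for which $T_0$ and $T_j-R_j/t$ are regular at $t=0$ (see \cite{Bielawski} and \cite[\S1 and Appendix]{BielawskiSlices}). Here $K$ acts through gauge transformations at $t=1$. This action extends to the free $G$-action $g'\cdot(g,s)=(gg'^{-1},s)$, and
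\begin{equation}\label{eq:N}
\mu^N_j=-T_j(1),\qquad \mu_\bbC^N(g,s)=-\Ad_{g^{-1}}s\quad\text{for }(g,s)\in G\times S.
\end{equation}

\begin{remark}
Other sign conventions, or another invariant inner product on $\lak$, multiply the endpoint formulas by a non-zero real constant on each simple ideal. The two lemmas below are unaffected, and they are our only use of Nahm's equations.
\end{remark}

\subsection{Two explicit solutions}

\begin{lemma}\label{lem:constant}
For each $x\in\lam$, there is a point $p\in M$ with $\mu_1^M(p)=0$ and $\mu_\bbC^M(p)=x$.
\end{lemma}

\begin{proof}
Take the constant solution $(T_0,T_1,T_2,T_3)=(0,0,x,0)$.
\end{proof}

\begin{lemma}\label{lem:top}
The points of $G\times\{\xi\}\subseteq N$ are polystable with respect to $\mu_1^N$.
\end{lemma}

\begin{proof}
Put $T_0=0$ and $T_j=f_jR_j$. Nahm's equations become $\dot f_1=-f_2f_3$, and cyclically. They are solved on $(0,1]$ by
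\[
f_1(t)=\frac{\pi}{2}\cot\frac{\pi t}{2},\qquad f_2(t)=f_3(t)=\frac{\pi}{2}\csc\frac{\pi t}{2}.
\]
Each $f_j-1/t$ is analytic and vanishes at $t=0$, so this solution defines a point $n=(g,s)\in N$. By \eqref{eq:N},
\[
\mu_1^N(n)=0\qquad\text{and}\qquad\Ad_{g^{-1}}s=\frac{\pi}{2}(R_2+iR_3).
\]
The element $R_2+iR_3$ is nilpotent, because $[R_1,R_2+iR_3]=-i(R_2+iR_3)$. Hence $s=\sigma(s)=\xi$, and the $G$-orbit of $n$ is $G\times\{\xi\}$.
\end{proof}

\section{The regular hyperk\"ahler slice}\label{sec:slice}

By definition, $(M\times N)\ssslash K$ is non-empty if and only if some $(p,n)\in M\times N$ satisfies
\begin{equation}\label{eq:zero}
\mu_\bbC^M(p)+\mu_\bbC^N(n)=0\qquad\text{and}\qquad\mu_1^M(p)+\mu_1^N(n)=0.
\end{equation}

\begin{proposition}\label{prop:slice}
Conditions \textup{(i)} and \textup{(iii)} of Theorem \ref{thm:main} are equivalent.
\end{proposition}

\begin{proof}
By \eqref{eq:M} and \eqref{eq:N}, the first equation in \eqref{eq:zero} makes an element of $\lah^\perp$ conjugate to an element of $S$, which is regular. So (i) implies (iii).

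Assume (iii), and use \eqref{eq:real} to choose a regular $x\in\lam$. By Lemmas \ref{lem:top} and \ref{lem:KN}(a), there is a neighbourhood $O$ of $\xi$ in $S$ such that every point of $G\times O$ is polystable. Since $\sigma(\varepsilon x)\to\sigma(0)=\xi$ as $\varepsilon\to0$, we may rescale $x$ so that $\sigma(x)\in O$. Now $x$ is conjugate to $\sigma(x)$, so there is a point $n\in G\times\{\sigma(x)\}$ with $\mu_\bbC^N(n)=-x$. This point is polystable. Lemma \ref{lem:constant} provides a polystable $p\in M$ with $\mu_\bbC^M(p)=x$.

By equivariance, $(gp,gn)$ satisfies the first equation in \eqref{eq:zero} for every $g\in G$. By Lemma \ref{lem:KN}(b), it satisfies the second for some $g\in G$.
\end{proof}

\section{The spherical geometry of $G/H$}\label{sec:spherical}

\subsection{Rank, complexity, and unipotent orbits}
Write $X:=G/H$, an irreducible affine variety. For a closed connected subgroup $A\subseteq B$, let $d(A)$ be the largest dimension of an $A$-orbit in $X$. Rosenlicht's theorem \cite{Rosenlicht} gives
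\begin{equation}\label{eq:Rosenlicht}
\trdeg_\bbC\bbC(X)^A=\dim X-d(A).
\end{equation}
If $A$ is unipotent, then
\begin{equation}\label{eq:fraction}
\bbC(X)^A\text{ is the fraction field of }\bbC[X]^A.
\end{equation}
Indeed, for $f\in\bbC(X)^A$, the ideal $\{q\in\bbC[X]:qf\in\bbC[X]\}$ is non-zero and $A$-stable, so it contains a non-zero invariant.

The stabilizer of $gH$ in $U$ has Lie algebra $\lau\cap\Ad_g\lah$. Condition (vii) therefore says that $d(U)=\dim U$.

\begin{lemma}\label{lem:count}
We have $c_G(X)+\rk_G(X)+\dim H-\dim B=\dim U-d(U)$. In particular, \textup{(vi)} and \textup{(vii)} are equivalent.
\end{lemma}

\begin{proof}
Choose $B$-semi-invariants $f_1,\dots,f_r\in\bbC(X)$ whose weights form a basis of $\Lambda$, so that $r=\rk_G(X)$. Every $B$-semi-invariant is a Laurent monomial in the $f_j$ times an element of $\bbC(X)^B$. Since $\bbC[X]^U$ is spanned by $B$-semi-invariants, \eqref{eq:fraction} gives
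\[
\bbC(X)^U=\bbC(X)^B(f_1,\dots,f_r).
\]
Distinct monomials in the $f_j$ have distinct weights, so the $f_j$ are algebraically independent over $\bbC(X)^B$. Applying \eqref{eq:Rosenlicht} to $U$ and $B$ yields $\dim X-d(U)=c_G(X)+r$. Now substitute $\dim X=\dim B+\dim U-\dim H$.
\end{proof}

\subsection{$\laa$-regularity}

\begin{proposition}\label{prop:cycle}
Conditions \textup{(ii)}, \textup{(iii)}, and \textup{(vii)} are equivalent.
\end{proposition}

\begin{proof}
(iii)$\Rightarrow$(vii). Define $(a+ic)^*:=-a+ic$ for $a,c\in\lak$. Then $\lah^*=\lah$, and $(y\,|\,z):=\langle y,z^*\rangle$ is a $K$-invariant, positive-definite Hermitian form on $\lag$. By \eqref{eq:real}, there is a regular $x\in i\lam$. The operator $\ad_x$ is self-adjoint, and we let $\lau_x$ be the sum of its eigenspaces with positive eigenvalue. Since $x$ is regular and semisimple with real eigenvalues, $\lau_x$ is the nilradical of a Borel subalgebra. It is thus conjugate to $\lau$. For $y\in\lau_x\cap\lah$, we have $[y,y^*]\in\lah$ and hence
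\[
0=\langle x,[y,y^*]\rangle=\langle[x,y],y^*\rangle=(\ad_xy\,|\,y).
\]
As $\ad_x$ is positive-definite on $\lau_x$, this forces $y=0$.

(vii)$\Rightarrow$(ii). Suppose that (ii) fails. Let $\Gamma\subseteq\Lambda$ be the set of weights of $T$ on $\bbC[X]^U$. It consists of dominant weights and is closed under addition. If each simple coroot were positive on some element of $\Gamma$, then the sum of these elements would be a regular weight in $\Lambda$. Hence some simple coroot $\alpha^\vee$ vanishes on $\Gamma$.

Let $U'\subseteq U$ be the unipotent radical of the minimal parabolic subgroup attached to $\alpha$, so that $\lau=\lag_\alpha\oplus\mathrm{Lie}(U')$. The algebra $\lag_\alpha\oplus\bbC\alpha^\vee\oplus\lag_{-\alpha}\cong\mathfrak{sl}_2$ acts locally finitely on $\bbC[X]^{U'}$. Its highest weight vectors lie in $\bbC[X]^U$, so they have weight zero. This action is therefore trivial, which gives $\bbC[X]^{U'}=\bbC[X]^U$. By \eqref{eq:Rosenlicht} and \eqref{eq:fraction},
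\[
d(U)=d(U')\leq\dim U'<\dim U.
\]
So (vii) fails.

(ii)$\Rightarrow$(iii). The lattice $\Lambda$ is Zariski-dense in its complex span, so it contains a weight $\lambda$ that corresponds to a regular element $x_0\in\lat$. Let $f\in\bbC(X)$ be a $B$-semi-invariant of weight $\lambda$, and let $gH$ be a point at which $f$ is defined and non-zero. Define $x\in\lag$ by
\[
\langle x,y\rangle=\frac{(y\cdot f)(gH)}{f(gH)},\qquad y\in\lag.
\]
This functional vanishes on the isotropy algebra $\Ad_g\lah$, so $\Ad_{g^{-1}}x\in\lah^\perp$. It also vanishes on $\lau$ and equals $\lambda$ on $\lat$, so $x\in x_0+\lau$. Thus $\ad_x$ and $\ad_{x_0}$ have the same characteristic polynomial. It follows that $\dim\laz_\lag(x)\leq\dim\lat$, and $x$ is regular.
\end{proof}

\begin{lemma}\label{lem:centralizer}
Conditions \textup{(ii)} and \textup{(iv)} are equivalent.
\end{lemma}

\begin{proof}
If $x\in\laa$ is regular, then $Z_G(x)$ normalizes $\laz_\lag(x)=\lat$. As $x$ has trivial stabilizer in the Weyl group, we get $T\subseteq Z_G(\laa)\subseteq Z_G(x)=T$. If $\laa$ has no regular element, then it lies in the union of the root hyperplanes, and hence in one of them. The corresponding root subgroup centralizes $\laa$.
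\end{proof}

\subsection{The generic stabilizer}

\begin{proposition}\label{prop:stab}
Conditions \textup{(iii)} and \textup{(v)} are equivalent.
\end{proposition}

\begin{proof}
Since $\lam$ is Zariski-dense in $\lah^\perp$, we can choose $x\in\lam$ whose $H$-stabilizer is conjugate to $H_*$ and which minimizes $\dim\laz_\lag(x)$ on $\lah^\perp$. The element $x$ is semisimple, so $\laz:=\laz_\lag(x)$ is reductive and contains a Cartan subalgebra. Condition (iii) holds if and only if $x$ is regular, that is, $\laz$ is abelian. Condition (v) holds if and only if $\laz\cap\lah$ is abelian. Since $[\laz,\laz]$ is semisimple, it suffices to prove that $[\laz,\laz]\subseteq\lah$.

Let $v\in\lah^\perp$ and $y,y'\in\laz$. By minimality, $\ad_{x+tv}$ has constant rank for small $t$. There is thus a smooth curve $y_t\in\ker(\ad_{x+tv})$ with $y_0=y$. Differentiating at $t=0$ gives $[v,y]=-[x,\dot y_0]$, so that
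\[
\langle v,[y,y']\rangle=\langle[v,y],y'\rangle=\langle\dot y_0,[x,y']\rangle=0.
\]
Hence $[y,y']\in(\lah^\perp)^\perp=\lah$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:cycle} shows that (ii), (iii), and (vii) are equivalent. Proposition \ref{prop:slice}, Lemma \ref{lem:centralizer}, Proposition \ref{prop:stab}, and Lemma \ref{lem:count} add (i), (iv), (v), and (vi), respectively.
\end{proof}

The classification in \cite[\S5.5.3]{CvP} requires knowing that the centre of $\lah$ does not affect $\laa$-regularity. This is checked there for spherical pairs by inspecting tables. Condition (vii) gives it for every reductive $H$ (cf. \cite[\S2.2]{BK}).

\begin{corollary}
Let $H'$ be the derived subgroup of the identity component $H^\circ$ of $H$. Then $(G,H)$ is $\laa$-regular if and only if $(G,H')$ is $\laa$-regular.
\end{corollary}

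\begin{proof}
Since $H^\circ/H'$ is a torus, each element of $\lah$ that is nilpotent in $\lag$ lies in $[\lah,\lah]$. Hence $\lau\cap\Ad_g\lah=\lau\cap\Ad_g[\lah,\lah]$ for all $g\in G$.
\end{proof}

\end{document}
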